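\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\va}{\varphi}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{remarka}{Remark}

\title{Uniqueness in $L^\infty$ and existence beyond $BV^{1/3}$ for $2\times2$ systems
of conservation laws with a linearly degenerate field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider strictly hyperbolic $2\times2$ systems with one genuinely nonlinear field and one
linearly degenerate field. Small bounded solutions satisfying Oleinik's one-sided condition are
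proved to be unique, with no regularity assumption on the initial data. Their dependence on the
data is controlled by a Lipschitz estimate in terms of the $L^2$ norm. Global existence is obtained
under a scale invariant condition on the genuinely nonlinear Riemann invariant $w_0$, the other
invariant being only small in $L^\infty$. This condition holds for small $BV^{1/3}$ data and for
small compactly supported H\"older data of any exponent. When the shock curve has a nonzero cubic
term, a condition of the same form is necessary. The main tool is a Haar expansion on the tree of
shock interactions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{1}
\p_tU+\p_xF(U)=0,\qquad U(0,\cdot)=U_0,
\end{equation}
where $U(t,x)\in\R^2$ and $F$ is smooth near the origin. The matrix $DF$ has eigenvalues
$\lambda_1<\lambda_2$ with eigenvectors $r_1,r_2$. After a Galilean change of variables,
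$\lambda_1<0<\lambda_2$. Our only structural assumption is
\begin{equation}\label{conf}
\nabla\lambda_1\cdot r_1\ne0,\qquad \nabla\lambda_2\cdot r_2=0.
\end{equation}

\paragraph{Examples} The Aw--Rascle model, the Keyfitz--Kranzer system and liquid chromatography
have this structure, and their shock and rarefaction curves coincide. The curves generally differ
for gas chromatography with sorption, and for triangular systems made of a scalar law and a
transport equation. We refer to \cite{HJ} for these models.

\begin{defi}
For $0<s\le1$, $TV^sv$ is the supremum of $\sum_i|v(x_{i+1})-v(x_i)|^{1/s}$ over all finite
increasing sequences $(x_i)$. The space $BV^s$ is defined by $|v|_{BV^s}:=(TV^sv)^s<\infty$.
\end{defi}

Glimm \cite{Glimm} solved \eqref{1} for small $BV$ data. Haspot and Junca \cite{HJ} obtained global
weak solutions when the Riemann invariants $(w_0,z_0)$ are small in $BV^s\times L^\infty$ with
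$s\ge1/3$, and they raised the question of uniqueness. Bourdarias, Choudhury, Guelmame and Junca
\cite{BCGJ} showed that the exponent $1/3$ is optimal for triangular systems, by constructing a
solution which blows up in $L^\infty$. For existence with data of bounded $p$-variation under other
assumptions on the fields, see Glass \cite{Glass}.

Well-posedness for merely bounded data is known for special systems, notably when shock and
rarefaction curves coincide \cite{BJ,BG,Bi}. When both fields are genuinely nonlinear, small bounded
data have global solutions by the theorem of Glimm and Lax \cite{GL}. Their uniqueness was proved by
Bressan, Marconi and Vaidya \cite{BMV} under a fast decay assumption, and by Cheng, Faile and Krupa
\cite{CFK} for data with some positive Sobolev regularity. The case without regularity is stated as
an open problem in \cite{CFK}. The obstacle is that the $L^1$ Lipschitz constant of the flow,
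started at time $\tau$, is only bounded by a negative power of $\tau$.

We remove this obstacle for the systems \eqref{conf}. The data are measured in $L^2$, and the
resulting Lipschitz constant does not depend on $\tau$. This gives uniqueness for all small bounded
data. We also replace the $BV^{1/3}$ assumption of \cite{HJ} by a weaker one, which involves only
the decreasing parts of $w_0$ that are steep enough to form a shock before meeting a given
2-characteristic.

The proof is carried out in Lagrangian coordinates \cite{Wa}. There $w$ solves a convex scalar law
whose coefficients jump across its own shocks, by the cube of their strength. We approximate $w$ by
finitely many centered fans, in the spirit of the Lax formula \cite{Lax}, and we compare two
approximations along a path of data, as in Bressan and Colombo \cite{BC}. Each shock has absorbed an
interval of the initial line, and these intervals form a binary tree. The displacement of an
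interaction is governed by one Haar coefficient of the perturbation on this tree, while the entropy
dissipation is a Carleson measure on it. Bessel's inequality and the Carleson embedding then close
the estimate.

A second, rougher estimate identifies the limit. It uses the decomposition along shock curves of
Bressan, Liu and Yang \cite{BLY} and a substitute for the Liu--Yang functional \cite{LY}. The idea
of tolerating a small negative power of the starting time in this step comes from \cite{BMV}.
Estimates from $L^2$ to $L^1$, with one of the two solutions small in $BV$, appear in \cite{CFK},
where they are proved by relative entropy.

\section{Presentation of the results}

Let $(w,z)$ be Riemann invariants vanishing at $U=0$, with $\nabla w\cdot r_2=0$,
$\nabla z\cdot r_1=0$ and $\p_w\lambda_1>0$. Then $\lambda_2=\lambda(w)$. The parametrization of $w$
is fixed in Section \ref{s31}; another choice only changes the constants. We choose a small $r>0$,
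then a much smaller $\e>0$, both depending only on $F$, and we set
$$\mathcal K=\{|w|\le\e,\ |z|\le r\}.$$
The positive constants $c,C$ may depend on $F$ and $r$ but not on $\e$. The notation $f\asymp g$
means $cg\le f\le Cg$.

\begin{defi}
An admissible solution on $(0,T^*)$, $T^*\le\infty$, is a weak solution of \eqref{1} with values in
$\mathcal K$ such that
\begin{itemize}
\item $\frac1\tau\int_0^\tau\|U(t)-U_0\|_{L^1(I)}\,dt\to0$ as $\tau\to0$, for every bounded
interval $I$;
\item $\p_xw$ is bounded from above on each strip $(t_0,t_1)\times\R$, $0<t_0<t_1<T^*$.
\end{itemize}
\end{defi}
The second requirement is Oleinik's condition. No rate is prescribed as $t_0\to0$.

\begin{theorem}[Uniqueness and stability in $L^\infty\times L^\infty$]\label{th1}
Every measurable $U_0$ with values in $\mathcal K$ has at most one admissible solution on $(0,T^*)$.
This solution satisfies $\p_xw\le C/t$. Two admissible solutions satisfy, for $x_1<x_2$ and almost
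every $t$,
\begin{equation}\label{stab}
\Big|\int_{x_1}^{x_2}(U-\bar U)(t,x)\,dx\Big|\le C\sqrt{x_2-x_1+t}\;
\|U_0-\bar U_0\|_{L^2(x_1-Ct,\,x_2+Ct)}.
\end{equation}
If $U^n$ and $U$ are admissible and $U^n_0\to U_0$ in $L^1_{loc}$, then $U^n\to U$ in $L^1_{loc}$.
\end{theorem}

We turn to existence. Let $A$ be a large constant depending only on $F$ and $r$. For an open
interval $I$ lying to the right of a point $x$, put $\theta(x,I)=|I|/\mathrm{dist}(x,I)$.

\begin{defi}
The interval $I$ is weakly steep for $x$ if the essential supremum of $w_0(x_1)-w_0(x_2)$, over
$x_1<x_2$ in $I$, is at least $\theta(x,I)/A$. It is strongly steep for $x$ if
$w_0(x_1)-w_0(x_2)\ge A\,\theta(x,I)$ for almost all $x_1$ in its first third and $x_2$ in its last
third. We denote by $N_L^+(w_0)$, respectively $N_L^-(w_0)$, the supremum of
$\sum_I\theta(x,I)^3$ over $x\in\R$ and over finite families of disjoint weakly, respectively
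strongly, steep intervals contained in $(x,x+L)$.
\end{defi}

Along a 1-shock curve, $z$ varies like the cube of the jump of $w$ \cite{Lax}. We call the system
\emph{nondegenerate} if the coefficient of this cube is nonzero at $U=0$. This is the case
considered in \cite{HJ}, where the sign of the coefficient is fixed.

\begin{theorem}[Existence]\label{th2}
Let $0<T^*\le\infty$.
\begin{enumerate}
\item If $|w_0|\le\e$, $|z_0|\le r/2$ and $N^+_{AT^*}(w_0)\le\e$, there is an admissible solution on
$(0,T^*)$. It satisfies $|w(t)|_{BV^s}\le|w_0|_{BV^s}$ for all $s\in(0,1]$ and almost every $t$. Its
2-characteristics form a bi-Lipschitz flow $\gamma_2$, and
$$z(t,\gamma_2(t,x))=z_0(x)+\eta(t,x),\qquad \eta\in L^\infty_x(BV_t).$$
\item If the system is nondegenerate and an admissible solution exists on $(0,T^*)$, then
$N^-_{T^*/A}(w_0)\le A$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{cor}
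Assume $|w_0|\le\e$ and $|z_0|\le r/2$.
\begin{enumerate}
\item If $|w_0|_{BV^s}$ is small for some $s\ge1/3$, there is a unique global admissible solution.
\item If $w_0$ has a modulus of continuity $\omega$ with
$\int_0^1\omega(\tau)^2\frac{d\tau}\tau<\infty$, there is a unique admissible solution for a short
time. It is global if $w_0$ is supported in an interval of length $L$ and
$\int_0^{8L}\omega(\tau)^2\frac{d\tau}{\tau}$ is small.
\end{enumerate}
Both thresholds are sharp for every nondegenerate system. There are compactly supported data, with
$z_0=0$ and $w_0$ arbitrarily small in $L^\infty$, which have no admissible solution on any time
interval. For any given $s<1/3$, $w_0$ can be taken arbitrarily small in $BV^s$. Alternatively it
can be taken with modulus of continuity $C|\log\tau|^{-1/2}$.
\end{coro}

\begin{remarka}
The first item is the class of data of \cite{HJ}. The second one contains all H\"older classes, and
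the moduli $|\log\tau|^{-\gamma}$ with $\gamma>1/2$. For these data the solution need not belong
uniformly to any $BV^s$. The Lipschitz dependence of $\eta$ on $x$ stated in \cite{HJ} is not
claimed here, since the jumps of $\eta$ depend on $z_0(x)$ in general.
\end{remarka}

\begin{remarka}
Admissible solutions satisfy the entropy inequalities (Remark \ref{rement}). We do not prove that
these inequalities alone imply Oleinik's condition, nor that the front tracking limits of \cite{HJ}
satisfy it. We also do not close the gap between $N^+$ and $N^-$ for general data.
\end{remarka}

Section \ref{s3} introduces the Lagrangian formulation and the rough estimate. Section \ref{s4}
describes the approximation and its tree of interactions. The uniform Lipschitz estimate is proved
in Section \ref{s5}, and the theorems in Section \ref{s6}.

\section{Lagrangian coordinates and a first $L^1$ estimate}\label{s3}

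\subsection{The Lagrangian system}\label{s31}

Since $\p_z(F-\lambda U)=0$, we have $F(U)=\lambda(w)U+B(w)$ for some function $B$. Define
$\rho(w,z)$ by $\p_w\rho=\rho\lambda'/(\lambda_1-\lambda_2)$ and $\rho(0,z)=1$. For $m>0$ set
$$Z=(m,mz),\quad V(w,Z)=\frac m\rho\,(1,U),\quad \Gamma(w)=(\lambda(w),-B(w)),\quad
a(w,Z)=\frac m{\rho\,(\lambda_2-\lambda_1)}.$$
The map $(w,Z)\mapsto V$ is a diffeomorphism onto its image. From $\p_wF=\lambda_1\p_wU$ we get
\begin{equation}\label{Vw}
\p_wV=a\,\Gamma',\qquad \p_wa=a\,\frac{\p_w\lambda_1}{\lambda_2-\lambda_1}>0.
\end{equation}
Suppose that $(t,y)\mapsto(t,X(t,y))$ is bi-Lipschitz, with $\p_tX=\lambda(w)$ and
$-\p_yX=m/\rho$. The form $(1,U)dx-(0,F)dt$ pulls back to $\Gamma dt-Vdy$. Hence \eqref{1} is
equivalent, for weak solutions, to
\begin{equation}\label{lag}
\p_tV(w,Z)+\p_y\Gamma(w)=0.
\end{equation}
We normalize $X(0,y)=-y$. The Lagrangian data associated with $U_0$ are then
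$w^0(y)=w_0(-y)$ and $Z^0(y)=\big(\rho(w_0,z_0)(1,z_0)\big)(-y)$.

The vectors $(1,0,0)$ and $\Gamma'(0)$ are independent, so some linear form $p$ equals $1$ on both.
We replace $w$ by $p(\Gamma(w)-\Gamma(0))$ and put $u=p(V)$. Then \eqref{lag} implies
\begin{equation}\label{scal}
\p_yw+\p_tu(w,Z)=0,\qquad \p_wu=a,\qquad u\asymp a\asymp\p_wa\asymp m,
\end{equation}
for $|w|\le r$ and $Z$ in the convex cone $\mathcal C=\{m>0,\ |z|\le4r\}$. We read \eqref{scal} as a
convex scalar law in which $y$ is the evolution variable. The functions $u$, $a$ and those of the
next lemma are smooth and homogeneous of degree one in $Z$. They are therefore Lipschitz in $Z$ on
all of $\mathcal C$.

\subsection{Shock curves}

We switch off the jumps of $Z$ when $z$ is too large, so that the approximations exist for all data.

\begin{lemme}\label{lemJ}
There are maps $J_{kk'}:\mathcal C\to\mathcal C$, smooth in $|k|,|k'|\le r$, such that
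$J_{kk'}Z-Z$ is $(k-k')^3$ times a smooth function, $J_{k'k}J_{kk'}=Id$, and
\begin{equation}\label{cocycle}
|J_{k'k''}J_{kk'}Z-J_{kk''}Z|\le Cm\,|k-k'|\,|k'-k''|\,|k-k''|.
\end{equation}
For $|z|\le2r$, $Z'=J_{kk'}Z$ is the only solution in $\mathcal C$ of the Rankine--Hugoniot relation
\begin{equation}\label{RH}
V(k',Z')-V(k,Z)=\mu\int_0^1\Gamma'(k+\tau(k'-k))\,d\tau\quad\mbox{for some }\mu\in\R.
\end{equation}
In the nondegenerate case, after changing $z$ into $-z$ if needed, we have for $k>k'$
\begin{equation}\label{nondeg}
|\log(m'/m)|\le C(z'-z),\qquad\mbox{and}\qquad z'-z\ge c(k-k')^3\ \mbox{ if }|z|\le2r.
\end{equation}
\end{lemme}
{\bf Proof:} Take $m=1$. The independence of $(1,0,0)$ and $\Gamma'(0)$ shows that any solution of
\eqref{RH} has $|m'-1|+|\mu|=O(r)$. The implicit function theorem then gives a unique smooth
solution. By \eqref{Vw}, the choice $Z'=Z$, $\mu=\int_k^{k'}a$ solves \eqref{RH} up to
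$O(|k-k'|^3)$. As \eqref{RH} is symmetric in the two states, its solution can be written
$$Z'-Z=(k-k')^3\,\Theta\big(k,k',\tfrac12(Z+Z')\big),$$
with $\Theta$ smooth and symmetric in $(k,k')$. We multiply $\Theta$ by a nonnegative cutoff in the
$z$ component of its last argument, equal to $1$ near $[-2r,2r]$ and supported in $(-3r,3r)$. The
modified relation defines $J_{kk'}$. It preserves $\mathcal C$ and keeps the symmetry, so
$J_{k'k}J_{kk'}=Id$. The difference in \eqref{cocycle} is smooth and vanishes when two of the three
values coincide, whence \eqref{cocycle}. Finally $mm'(z'-z)=\det(\frac12(Z+Z'),Z'-Z)$, which gives
\eqref{nondeg}. \cqfd

The corresponding shock slope $dt/dy$ is the smooth function
\begin{equation}\label{speed}
S_{kk'}(Z)=\frac{u(k',J_{kk'}Z)-u(k,Z)}{k'-k}=a\Big(\frac{k+k'}2,Z\Big)+O(m|k-k'|^2).
\end{equation}
It satisfies $S_{kk'}(Z)=S_{k'k}(J_{kk'}Z)$. Below, the superscripts $\mp$ denote limits from
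earlier and later times.

\begin{defi}
A Lagrangian solution is a solution $(w,Z)$ of \eqref{scal} with $|w|\le2\e$, $Z\in\mathcal C$,
$m^{\pm1}$ locally bounded, $w\in BV_{loc}$ and $\p_tw$ locally bounded from above, such that for
almost every $y$, $Z(\cdot,y)$ is a pure jump $BV$ function with $Z^+=J_{w^-w^+}Z^-$.
\end{defi}

We use the following facts on a function $v\in BV_{loc}(\R^2)$ \cite[Sections 3.10--3.11]{AFP}. The
diffuse part and the jump part of $\p_tv$ are obtained by integrating in $y$ those of the slices
$v(\cdot,y)$, and the traces agree for almost every $y$. The diffuse part $\tilde\p v$ obeys the
usual chain rule, also for piecewise $C^1$ functions of a scalar $v$.

\subsection{The Lagrangian form of an admissible solution}

\begin{prop}\label{p1}
Let $U$ be admissible. For almost every $t_0$, the function $U(t_0+\cdot,\cdot)$ has a locally
bi-Lipschitz flow $X(t,y)=-y+\int_0^t\lambda(w)\,dt'$, in which it becomes a Lagrangian solution.
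The data $(w^0,Z^0)$ associated with $U(t_0)$ satisfy $w^0\in BV_{loc}$, and
$\|(w,Z)(t)-(w^0,Z^0)\|_{L^1(I)}=O(t)$ for every bounded $I$.
\end{prop}
{\bf Proof:} We work in a strip where $\p_xw\le K$. Then $w(t,\cdot)\in BV_{loc}$, uniformly in $t$.
Mollify in $x$ at scale $\delta$, and let $M_\delta=\delta^{-1}|\p_xw(t)|((x-\delta,x+\delta))$.
Writing the commutator as an integral of $(\lambda-\lambda^\delta(x))U$ against the derivative of
the kernel, we find
$$\p_tU^\delta+\lambda^\delta\p_xU^\delta+B'(0)\p_xw^\delta=O(rM_\delta).$$
Multiply by $\nabla w(U^\delta)=\nabla w(0)+O(r)$. We have
$\nabla w(0)\cdot B'(0)=\lambda_1(0)-\lambda_2(0)$ and
$\lambda^\delta\p_xw(U^\delta)=\p_x(\lambda^\delta w(U^\delta))+O(rM_\delta)$. In the limit,
$$|\p_tw+\lambda_1(0)\p_xw|\le C_1r\,|\p_xw|,$$
with $C_1$ independent of $r$. As $r$ is small and $\lambda_1(0)<0$, this gives
$|\p_tw|\le C|\p_xw|$ and $\p_tw\le CK$.

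Now mollify $w$ in both variables. Along a trajectory of $\lambda(w^\delta)$,
$$0\le\lambda(w^\delta)(K-\p_xw^\delta)\le CK-\frac d{dt}w^\delta.$$
So $\int|\p_xw^\delta|\,dt$ is bounded, and the flows are uniformly bi-Lipschitz (this
transversality argument goes back to \cite{Br}). A subsequence converges to a bi-Lipschitz flow $X$
of $\lambda(w)$. In these coordinates \eqref{lag} holds, $w\in BV_{loc}$, and $\p_tw\le CK$ because
$\lambda>0$.

By \eqref{lag}, $V(\cdot,y)$ is $BV$ for almost every $y$. Away from the jumps of $w(\cdot,y)$ its
derivative is parallel to $\Gamma'(w)$, and all its jumps satisfy \eqref{RH}. By \eqref{Vw}, the
differential of $V\mapsto Z$ vanishes on $\Gamma'(w)$. Hence $Z(\cdot,y)$ has no diffuse derivative,
and its jumps are given by Lemma \ref{lemJ}.

Moving the origin of time to $t_0$ only relabels $y$. By Fubini's theorem, for almost every $t_0$
the trace of $(w,Z)$ is the one associated with $U(t_0)$. The $O(t)$ bound follows from
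$|\p_tZ|\le C|\p_tw|$ and the uniform local bound on the variation of $w(t,\cdot)$. \cqfd

\begin{remarka}\label{rement}
For an entropy pair $(\eta,Q)$, the function $Q-\lambda\eta=g(w)$ depends only on $w$, and
$\p_w(m\eta/\rho)=-ag'$. The entropy production $\p_t(m\eta/\rho)-\p_yg(w)$ thus has no diffuse
part. It is carried by the jumps of $w$, which are Lax 1-shocks, so it is nonpositive for convex
$\eta$.
\end{remarka}

\subsection{An estimate away from the initial time}

\begin{prop}\label{p2}
For each $\Lambda>0$ there is $\Lambda'>\Lambda$ with the following property. Let $(w,Z)$ and
$(\bar w,\bar Z)$ be Lagrangian solutions on $\{t_1\le t\le t_2,\ y_0+\Lambda t\le y\le y_1\}$, with
$\p_tw,\p_t\bar w\le K(t)$ and $\frac12\le m(t_1,\cdot)\le2$. Then
\begin{multline*}
\int_{y_0+\Lambda't}^{y_1}\big(m|w-\bar w|+|Z-\bar Z|\big)(t)\,dy\\
\le\frac C{\sqrt\e}\exp\Big(C\sqrt\e\int_{t_1}^tK\Big)
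\int_{y_0+\Lambda t_1}^{y_1}\big(|w-\bar w|+|Z-\bar Z|\big)(t_1)\,dy.
\end{multline*}
\end{prop}
{\bf Proof:} Set $q=\bar w-w$, $b=S_{w\bar w}(Z)$, $\zeta=\bar Z-J_{w\bar w}Z$, $\kappa=\e^{-1/2}$ and
$$\beta(q)=|q|-\kappa q^2,\qquad E=b\,\beta(q)+c_0\kappa\,e^{C_0(w+\bar w)/\kappa}|\zeta|.$$
We take $c_0$ small, then $c_0C_0$ large, then $\e$ small. We have $E\asymp m|q|+\kappa|\zeta|$, and
we claim that
\begin{equation}\label{Ein}
\p_tE+\p_y\beta(q)\le C\sqrt\e\,K\,E.
\end{equation}
By \eqref{scal}, $\tilde\p_yw=-a\,\tilde\p_tw$, and the jump curves of $w$ have slope
$S=S_{w^-w^+}(Z^-)$. The same holds for $\bar w$.

\emph{Jumps.} We must show that $[E]-S[\beta]\le0$. A simultaneous jump of the two solutions splits
into two successive jumps with the same slope. So we may assume that only one solution jumps.

Suppose that $w$ jumps by $-\sigma<0$, so that $q^+=q^-+\sigma$. The smooth functions $b^+-S$ and
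$b^--S$ vanish for $q^-=0$ and $q^+=0$ respectively. Hence $b^+-S=c^+q^-$ and $b^--S=c^-q^+$. Here
$c^\pm\asymp m$ by \eqref{speed}, and $c^+-c^-=O(m\sigma)$ since $c^+=c^-$ for $\sigma=0$. Therefore
$$[b\beta]-S[\beta]=q^-q^+\Big(c^+(\mathrm{sign}\,q^+-\kappa q^+)-c^-(\mathrm{sign}\,q^--\kappa q^-)\Big)
\le-c\kappa m\sigma|q^-q^+|.$$
For equal signs the large bracket is $-c^+\kappa\sigma+O(m\sigma)$. For opposite signs it is
comparable to $m$, and $\kappa\sigma\le1$.

If $\bar w$ jumps by $-\sigma$, we replace $\bar Z^-$ by $J_{w\bar w^-}Z$ in $S$. This costs
$O(\sigma|\zeta^-|)$, and the same computation applies to $-q$.

In both cases \eqref{cocycle} gives $|[\zeta]|\le Cm\sigma|q^-q^+|+C\sigma^3|\zeta^-|$. The jump of
the second term of $E$ is at most $2c_0\kappa|[\zeta]|-\frac12c_0C_0\sigma|\zeta^-|$. With our choice
of constants the total is nonpositive.

\emph{Diffuse part.} Write $b-a(w,Z)=c^*q$. Then $c^*\asymp m$ and $\p_wb=c^*+O(m|q|)$. In
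$\p_t(b\beta)+\p_y\beta$, the coefficient of $\tilde\p_tw$ is
$$\beta'(a-b)+\beta\,\p_wb=c^*(\beta-q\beta')+O(mq^2)=c^*\kappa q^2+O(mq^2).$$
The coefficient of $\tilde\p_t\bar w$ has the same form, up to $O(|\zeta|)$. Moreover
$|\tilde\p_t\zeta|\le Cmq^2(|\tilde\p_tw|+|\tilde\p_t\bar w|)$, and the exponential contributes
about $c_0C_0|\zeta|$ to both coefficients. So the negative parts of $\tilde\p_tw$ and
$\tilde\p_t\bar w$ contribute with a good sign. The positive parts give at most
$CK(\kappa mq^2+|\zeta|)\le C\sqrt\e KE$. This proves \eqref{Ein}.

To localize, let $\p_y\xi=u(w,Z)$, $\p_t\xi=-w$ and $\xi(t_1,y_0+\Lambda t_1)=0$. Then
$\xi(t,y)=\xi(t_1,y)+O(\e(t-t_1))$ and $\xi(t_1,y)\asymp y-y_0-\Lambda t_1$. For $C_2$ large, the
region $\{\xi>C_2(t-t_1)\}$ avoids the left boundary of the domain and contains
$\{y>y_0+\Lambda't\}$ for some $\Lambda'$. Since $u\beta\le CE$, the flux through its left boundary
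is outgoing, and so is the flux through $y=y_1$. We integrate \eqref{Ein} there and apply Gronwall's
lemma. \cqfd

\section{A fan tracking algorithm}\label{s4}

From now on, \emph{data} are measurable pairs $(w^0,Z^0)$ with $|w^0|\le\e$, $\frac12\le m^0\le2$ and
$|z^0|\le r$. They form a convex set.

\subsection{Definition of the approximate solutions}

Fix $y_0<y_1$ and a small dyadic number $\ell$, and put $h=\ell^2$. Let $w_\ell$ be the convolution
of $w^0$ with a standard mollifier supported in $(-\ell,\ell)$, so that $|w_\ell'|\le C\e/\ell$. Let
$\alpha_j=y_0+jh$ for $0\le j\le j_*$, where $y_1<\alpha_{j_*}\le y_1+h$. Each index carries an
unknown function $Z_j(y)$ and the convex function of $k\in(-r,r)$
\begin{equation}\label{H}
H_j(k,y)=\int_{y_0}^{\alpha_j}u(w_\ell,Z^0)\,dy'+\int_{\alpha_j}^yu(k,Z_j(y'))\,dy',\qquad y>\alpha_j.
\end{equation}
Primes on $H_j$ denote derivatives in $k$, and $\|\cdot\|$ is the norm of the Sobolev space
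$\HH=H^4(-r,r)$. By \eqref{scal}, $H_j''\asymp H_j'\asymp\|H_j'\|$. The \emph{fan} $j$ is the exact
solution of \eqref{scal} given by
$$H_j'(w,y)=t,\qquad Z=Z_j(y).$$
The potential $\phi=wt-H_j(w,y)$ satisfies $\p_t\phi=w$ and $\p_y\phi=-u$.

A \emph{shock} between the fans $i<j$ is given by a common tangent of $H_i$ and $H_j$:
\begin{equation}\label{tan}
H_i'(k_i)=H_j'(k_j)=T,\qquad H_j(k_j)-H_i(k_i)=T\sigma,\qquad \sigma=k_j-k_i>0.
\end{equation}
It lies at $t=T(y)$, with the fan $j$ below and the fan $i$ above, and $\phi$ is continuous across
it. A solution of \eqref{tan} depends in a $C^2$ way on $(H_i,H_j)\in\HH^2$, and
\begin{equation}\label{Tdot}
\frac{dT}{dy}=\frac{u(k_j,Z_j)-u(k_i,Z_i)}\sigma.
\end{equation}
The \emph{gap} of the shock is the interval $g=(\alpha_i,\alpha_j)$. We set $G_g=(H_i-H_j)/|g|$.
With the convention $Z_j=Z^0$ for $y\le\alpha_j$,
\begin{equation}\label{G}
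|g|\,G_g(k,y)=\int_g\big(u(k,Z^0)-u(w_\ell,Z^0)\big)dy'+\int_{\alpha_i}^y\big(u(k,Z_i)-u(k,Z_j)\big)dy'.
\end{equation}

The solution is built in $\{t\ge\ell\}$ as $y$ increases, from a list of living indices which is
initially $\{0\}$.
\begin{enumerate}
\item \emph{Entry.} If $j$ is the last living index, $j+1$ is added when the shock between $j$ and
$j+1$ reaches $T=\ell$.
\item \emph{Jumps.} We take $Z_j=Z^0$ for the last living index and for those not yet added. For
consecutive living indices $i<j$ we take $Z_i=J_{k_jk_i}Z_j$.
\item \emph{Merging.} A living fan with a shock on each side has a \emph{range} of values of $w$,
bounded by its states at these two shocks. When the range shrinks to a point, the index is removed.
The two shocks then have the same tangent line, and they become a single one.
\end{enumerate}
Entries and mergings are called \emph{events}, and there are finitely many of them. Between events,
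\eqref{H} is a system of differential equations in $\HH$, measurable in $y$ and locally Lipschitz in
the unknowns. The next lemma shows that it does not break down.

\subsection{Size of the waves}

\begin{lemme}\label{lemA}
The algorithm is defined up to $y=\alpha_{j_*}$. In each fan $j\ge1$,
\begin{equation}\label{fan}
|w-w_\ell(\alpha_j)|\le C\ell,\qquad t\asymp y-\alpha_j,\qquad 0<\p_tw\le C/t.
\end{equation}
Each shock, with gap $g$, satisfies
\begin{equation}\label{shock}
\sigma\asymp\frac{|g|}T,\quad T\asymp y-\alpha\ \ (\alpha\in g),\quad G_g'\asymp1,\quad
\|G_g\|\le C,\quad D_g\le C\e^2|g|.
\end{equation}
Here $D_g=\int^y\sum m\sigma^3\,dy'$, the sum being over the shocks present at $y'$ whose gaps are
contained in $g$.
\end{lemme}
{\bf Proof:} \emph{Entries.} Let $g=(\alpha_j,\alpha_{j+1})$. Until its entry, the last integral in
\eqref{G} is zero. So $G_g'\asymp1$, and $G_g$ vanishes at a point $k_g=w_\ell(\alpha_j)+O(\e\ell)$.
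For $y-\alpha_j\asymp\ell$, the functions $H_j$ and $H_{j+1}$ cross at $k_g$. Their slopes there
differ by about $h$, and their second derivatives are about $\ell$. They therefore have a unique
common tangent, and
$$k_g-k_j\asymp k_{j+1}-k_g\asymp h/\ell=\ell.$$
Its slope is comparable to $y-\alpha_j$ and increases by \eqref{Tdot}, so it passes once through
$\ell$. Two consecutive points $k_g$ differ by $O(\e\ell)$. Hence the state of the fan $j$ at the
pair $(j-1,j)$ exceeds its state at the pair $(j,j+1)$. The shocks thus enter in order, at distinct
places.

\emph{Fans.} By \eqref{Tdot} and \eqref{speed}, $dT/dy=S_{k_jk_i}(Z_j)\asymp m$ after entry.
Differentiating \eqref{tan}, we get
\begin{equation}\label{range}
-\frac{dk_j}{dy}\asymp\frac{dk_i}{dy}\asymp\frac{m\sigma}T.
\end{equation}
So the ranges shrink, which gives the first bound in \eqref{fan}. The state of the fan $0$ at its
shock increases and stays below the other state, so it also remains in $[-2\e,2\e]$. The third bound
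in \eqref{fan} is $H_j''\asymp H_j'$.

For the second bound, let $\psi(y)=\int_{y_0}^yu(w_\ell,Z^0)$. In the last fan,
$-\phi(\ell,y)=\psi(y)+O(\e\ell)$, and hence $-\phi(t,y)=\psi(y)+O(\e t)$. In the fan $j$ this reads
$$\psi(y)-\psi(\alpha_j)=\int_{\alpha_j}^yu(w,Z_j)\,dy'+O(\e t)\asymp t.$$

\emph{Shocks.} Fix a shock at $y$, with states $k_i,k_j$. Use the entropy $\frac12(w-k_i)^2$ and the
flux $Q=\int_{k_i}^w(k-k_i)a(k,Z)\,dk$. There is no production in the fans. At a shock of strength
$\sigma'$, \eqref{speed} and Lemma \ref{lemJ} show that the production per unit of $y'$ is
$$-\int_{w^+}^{w^-}(k-k_i)\big(a(k,Z^-)-S\big)dk+O(\e m\sigma'^3)\le-cm\sigma'^3.$$
Integrate over the triangle bounded by $t=\ell$ and by the characteristics $t=H_i'(k_i,y')$ and
$t=H_j'(k_j,y')$, $y'\le y$. These stay in their fans because the ranges shrink. The base has length
at most $C(|g|+\sigma\ell)$, and $|Q|\le C\e^2$ on it. The flux through the first characteristic is
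zero, and the flux through the second one is $O(\sigma^3T)$. Therefore
$D_g\le C\e^2(|g|+\sigma T)$.

The last integral in \eqref{G} is $O(D_g)$ in $\HH$. Also
$\sigma T\asymp H_i'(k_j)-H_i'(k_i)=|g|G_g'(k_j)$. For small $\e$ these three relations give
$\sigma T\asymp|g|$ and the bounds on $D_g$ and $G_g$. Finally $|g|\le C\e T$, so
$T\asymp y-\alpha$ on $g$. \cqfd

In particular, there is a constant $\Lambda$ such that the region
$\{t\ge\ell,\ y_0+\Lambda t\le y\le y_1\}$ lies below the first shock. In it, the algorithm produces
an exact Lagrangian solution $(w^\ell,Z^\ell)$, with $Z^\ell=Z^0$ at $t=\ell$. By \eqref{fan}, the
shocks met along a line $y=\mathrm{const}$ satisfy
\begin{equation}\label{TV}
\sum_{t_1\le T\le t_2}\sigma\le C\log(t_2/t_1)+4\e.
\end{equation}

\subsection{The tree of interactions}

The gaps form a binary forest. A leaf is born at an entry, and any other gap $g$ is born from the
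merging of two gaps $g_1,g_2$. Simultaneous mergings are split into binary ones in any order; the
proof of \eqref{shock} also applies to the intermediate gaps. Let $t_g$ be the value of $T$ at the
birth of $g$. Put $\pi_g=h^3$ for a leaf. For the other gaps, put
$$\pi_g=3|g_1||g_2||g|,\qquad \nu_g=\frac{|g_1||g_2|}{|g|},\qquad
\Delta_g=\|G_{g_1}-G_{g_2}\|\ \mbox{ at the birth of }g.$$
Finally let $c_g=\pi_g/t_g^2$. Then $|g|^3=\sum_{g'\subseteq g}\pi_{g'}$, and
$c_g\asymp\nu_g\sigma^2$ at a merging.

\begin{lemme}\label{lemC}
For every function $\Phi\ge0$,
\begin{equation}\label{carl}
\sum_gc_g\inf_g\Phi\le C\e^2\int\Phi,\qquad \sum_g\nu_g\Delta_g^2\inf_g\Phi\le C\int\Phi.
\end{equation}
\end{lemme}
{\bf Proof:} For $g'\subseteq g$, write
$t_{g'}^{-2}=t_g^{-2}+2\int_{t_{g'}}^{t_g}T^{-3}dT$ along the shocks whose gaps contain $g'$.
Multiply by $\pi_{g'}$ and sum. Since $dT\asymp m\,dy$, \eqref{shock} gives
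$$\sum_{g'\subseteq g}c_{g'}\le|g|^3t_g^{-2}+CD_g\le C\e^2|g|.$$
Next consider $\sum|g'|\,\|G_{g'}\|^2$, summed over the current gaps in $g$, including the leaves
which have not entered. It starts below $C|g|$. By \eqref{G}, its total variation between events is
at most $CD_g$. At a merging, $G_{g'}$ is the weighted mean of the two previous functions, so the sum
drops by exactly $\nu_{g'}\Delta_{g'}^2$. Hence
$\sum_{g'\subseteq g}\nu_{g'}\Delta_{g'}^2\le C|g|$.

The rest is the classical Carleson embedding \cite{St}. For each $\tau>0$, apply these two bounds to
the maximal gaps on which $\inf\Phi>\tau$. They are disjoint and contained in $\{\Phi>\tau\}$. Then
integrate in $\tau$. \cqfd

\section{A Lipschitz estimate independent of $\ell$}\label{s5}

\begin{prop}\label{p3}
Consider the approximations of two data, with the same $\ell,y_0,y_1$. Let $d$ be the distance
between $(w_\ell,Z^0)$ and $(\bar w_\ell,\bar Z^0)$ in $L^2(y_0,\alpha_{j_*})$. For $t>\ell$ and any
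interval $I\subset[y_0+\Lambda t,y_1]$,
$$\int_I\int_\ell^t|w^\ell-\bar w^\ell|\le C|I|\sqrt t\;d,\qquad
\int_I\int_\ell^t|Z^\ell-\bar Z^\ell|\le Ct\sqrt{y_1-y_0}\;d.$$
\end{prop}
The proof occupies this section.

\subsubsection*{Reduction to neighbouring solutions}

Join the two data by a segment with parameter $\vartheta\in[0,1]$. Fix $\vartheta$, call its solution
the reference solution, and let $\vartheta'\to\vartheta$. Stop the algorithm at some
$y\in(y_1,\alpha_{j_*})$ where the reference solution has no event. It is enough to prove the
estimates for the pair $(\vartheta,\vartheta')$ when $\vartheta'$ is close to $\vartheta$, since this
bounds the Dini derivatives at every point of the path. The symbols $o(\cdot)$ refer to this limit
and may depend on $\ell$ and $\vartheta$. The constants $C$ do not.

The functions $H_j$ and the positions of the events converge as $\vartheta'\to\vartheta$. This
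follows by induction on the events of the reference solution. Between them we use Gronwall's lemma.
Entries are transversal. Near a merging, a range which vanishes for $\vartheta$ has length $o(1)$
for $\vartheta'$. By \eqref{range} it shrinks at a rate bounded below, so it vanishes within a
distance $o(1)$, while the other ranges stay open.

Consequently, a forest for $\vartheta'$ is also a forest for $\vartheta$. There are finitely many
forests, so we may assume that it is fixed. We denote by $\delta$ the difference between the two
solutions.

A gap $g$ is born at two values of $y$, one for each solution. We call $y_g$ the smaller one, and the
interval between them the \emph{window} of $g$. At a given $y$, the indices removed in neither
solution delimit the \emph{common gaps}. For a common gap $g=(\alpha_i,\alpha_j)$ set
$$[Z]_g=Z_i-Z_j,\qquad [u]_g=u(\cdot,Z_i)-u(\cdot,Z_j),\qquad e_g=|\delta[Z]_g|+\|\delta[u]_g\|.$$
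Let $g(\alpha,y)$ be the common gap containing $\alpha$. On $(y_0,\alpha_{j_*})$ define
$$f(\alpha)=\int\frac{e_{g(\alpha,y)}(y)}{|g(\alpha,y)|}\,dy,\qquad P=f+|\delta w_\ell|+|\delta Z^0|,$$
and extend them by zero. Let $M$ be the uncentered maximal operator, which is bounded on $L^2$, and
put $P_g=\inf_gMP$. Our goal is
\begin{equation}\label{goal}
\|f\|_2\le(C\e+o(1))\|P\|_2.
\end{equation}

The difference $\delta Z_j$ is the sum of $\delta Z^0$ and of the $\delta[Z]_g$ over the common gaps
in $(\alpha_j,y)$. So if $j(y')$ is removed in neither solution at $y'$, and
$\alpha_{j(y')}\ge\alpha$, then
\begin{equation}\label{dZ}
\int_\alpha^y|\delta Z_{j(y')}(y')|\,dy'\le\int_\alpha^yP.
\end{equation}
With \eqref{H}, \eqref{G} and \eqref{shock}, this gives
\begin{equation}\label{dH}
\|\delta G_g\|\le CP_g,\qquad \|\delta H_j'\|\le CTP_g,\qquad \|\delta H_j\|\le C\int P,
\end{equation}
for $\alpha_j\in\overline g$, as long as $j$ and the two ends of $g$ are removed in neither solution.

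For a gap born at a merging, let $\Delta_g^*=\|\delta G_{g_1}-\delta G_{g_2}\|$ at $y=y_g$. Consider
the $\HH$-valued function
$$\mathcal G(\alpha)=\delta\big(u(\cdot,Z^0)-u(w_\ell,Z^0)\big)(\alpha)
+\int\frac{\delta[u]_{g(\alpha,y)}(y)}{|g(\alpha,y)|}\,dy,\qquad \|\mathcal G\|\le CP.$$
By \eqref{G}, $\delta G_{g_1}-\delta G_{g_2}$ at $y_g$ is the mean of $\mathcal G$ on $g_1$ minus its
mean on $g_2$. Indeed, for $y<y_g$ the gaps $g_1$ and $g_2$ are unions of common gaps, and for
$y>y_g$ the integrand is constant on $g$. The Haar functions
$\sqrt{\nu_g}\,(1_{g_1}/|g_1|-1_{g_2}/|g_2|)$ are orthonormal. Bessel's inequality yields
\begin{equation}\label{bessel}
\sum_g\nu_g(\Delta_g^*)^2\le C\|P\|_2^2.
\end{equation}

\subsubsection*{Control of a shock present in both solutions}

Let $j$ be either of the two indices of a shock. Let $k$ be the state of the fan $j$, $k^*$ the other
state, and $\langle\cdot\rangle$ the mean value between $k$ and $k^*$. By \eqref{tan},
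\begin{equation}\label{id}
|g|\,G_g'(k^*)=\sigma\langle H_j''\rangle.
\end{equation}
Linearizing \eqref{tan} gives $\sigma\,\delta T=\delta H_j(k_j)-\delta H_i(k_i)$ to first order. By
\eqref{dH} the remainder is $o(\|P\|_2)$. Using \eqref{id}, for either choice of $j$,
\begin{equation}\label{dT}
\delta T=\langle\delta H_j'\rangle-\langle H_j''\rangle\frac{\delta G_g(k^*)}{G_g'(k^*)}+o(\|P\|_2).
\end{equation}
We then obtain $\delta k$ from $H_j'(k)=T$, and $\delta\sigma$ from the logarithmic derivative of
\eqref{id}. This gives
\begin{equation}\label{lin}
\frac{|\delta T|}T+|\delta k_i|+|\delta k_j|+\frac{|\delta\sigma|}\sigma\le CP_g+o(\|P\|_2).
\end{equation}
The pair $([Z]_g,[u]_g)$ is $\sigma^3$ times a smooth function of $(k_i,k_j,Z_j)$, homogeneous of
degree one in $Z_j$. Outside the window of $g$ we therefore have, with the $m$ of the reference
solution,
\begin{equation}\label{e1}
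e_g\le C\sigma^3\big(|\delta Z_j|+mP_g\big)+o(\|P\|_2).
\end{equation}

\subsubsection*{Control of the interactions}

Suppose that a common gap $g$, not a leaf, is in its window. In one solution it is a single shock.
In the other one, the \emph{late} solution, it still consists of several shocks. These are separated
by ranges of length $o(1)$, and their values of $m$ are comparable. Applying \eqref{cocycle} to each
pending merging, we obtain
\begin{equation}\label{e2}
e_g\le C\sigma^3|\delta Z_j|+Cm\sum_{g'}\sigma_1\sigma_2(\sigma_1+\sigma_2).
\end{equation}
The sum runs over the gaps $g'\subseteq g$ which are in their windows, $\sigma_1$ and $\sigma_2$ are
the strengths which merge into $g'$, and $m$ is taken in the late solution. The errors $o(1)m$ have
been absorbed in the sum, whose terms are bounded below for fixed $\ell$.

We must bound $\tau_g=\int m\,dy$ over the window of $g$, with the $m$ of the late solution. Let
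$g_1=(\alpha_i,\alpha_j)$, $g_2=(\alpha_j,\alpha_n)$ and $\sigma=\sigma_1+\sigma_2$. Near the event,
\eqref{tan} defines slopes $T_1$ and $T_2$ for the pairs $(i,j)$ and $(j,n)$, even if other indices
still live between them. In the late solution,
$$|Z_i-Z_j|\le Cm\sigma_1^3,\qquad |Z_j-Z_n|\le Cm\sigma_2^3.$$
Let $k$ be the last value of $w$ in the fan $j$. By \eqref{Tdot},
$$\frac d{dy}(T_1-T_2)=a\Big(k-\frac{\sigma_1}2,Z_j\Big)-a\Big(k+\frac{\sigma_2}2,Z_j\Big)
+O(m\sigma^2)+o(m)\le-cm\sigma.$$
Now $T_1=T_2$ at the end of the window in the late solution, and at $y_g$ in the other solution.
Hence $\sigma\tau_g\le C|\delta T_1-\delta T_2|(y_g)$.

We apply \eqref{dT} to both pairs \emph{with the middle index $j$}, and subtract. The two means of
$\delta H_j'$ differ by $O(\sigma TP_g)$, and those of $H_j''$ by $O(\sigma T)$. Also
$\|\delta G_{g_1}\|$ and $\|\delta G_{g_2}\|$ are at most $\|\delta G_g\|+\Delta_g^*$. Thus
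$$|\delta T_1-\delta T_2|\le CT\big(\Delta_g^*+(\sigma+\Delta_g)P_g\big)+o(\|P\|_2).$$
Since $\sigma_1\sigma_2T\asymp\nu_g\sigma$ by \eqref{shock}, we conclude that
\begin{equation}\label{window}
\sigma_1\sigma_2\sigma\,\tau_g\le C\nu_g\sigma\big(\Delta_g^*+(\sigma+\Delta_g)P_g\big)+o(\|P\|_2).
\end{equation}

The window of a leaf is disjoint from that of its parent, and $e_g\le C\sigma^3$ in it. By
\eqref{lin} its length is at most $C\ell P_g+o(\|P\|_2)$. So the integral of $e_g$ over this window is
at most $Cc_gP_g+o(\|P\|_2)$.

\subsubsection*{Summation over the tree}

Let $\va\ge0$ with $\|\va\|_2=1$, and put $\va_g=\inf_gM\va$. Then
$$\int f\va\le\int\sum_{g\ \mathrm{common}}e_g\,\va_g\,dy.$$
Both $\va_g$ and $P_g$ decrease when $g$ grows.

Consider first the terms with the factor $\sigma^3$ in \eqref{e1} and \eqref{e2}. Write
$\sigma^3\le CT^{-3}\sum_{g'\subseteq g}\pi_{g'}$. For fixed $g'$ with left end $\alpha$, follow the
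common gaps containing $g'$ for $y\ge y_{g'}$. Along them $T\asymp y-\alpha$. By \eqref{dZ}, the
primitive of $|\delta Z_j|$ is at most $(y-\alpha)P_{g'}$. An integration by parts, together with
$m\,dy\asymp dT$, gives
$$\int_{y\ge y_{g'}}T^{-3}\big(|\delta Z_j|+mP_{g'}\big)dy\le CP_{g'}\,t_{g'}^{-2},$$
where the term $mP_{g'}$ is counted only outside the windows. These terms thus contribute at most
$C\sum c_gP_g\va_g$. So do the windows of the leaves.

The remaining terms are bounded by \eqref{window}. Using $\nu_g\sigma^2\asymp c_g$ and the
Cauchy--Schwarz inequality,
$$\int f\va\le C\Big(\sum c_g\va_g^2\Big)^{1/2}
\Big(\sum c_gP_g^2+\sum\nu_g\Delta_g^2P_g^2+\sum\nu_g(\Delta_g^*)^2\Big)^{1/2}+o(\|P\|_2).$$
By \eqref{carl} the first factor is at most $C\e$. By \eqref{carl} and \eqref{bessel} the second one
is at most $C\|P\|_2$. This proves \eqref{goal}. Since $\e$ is small,
$$\|P\|_2\le C|\vartheta'-\vartheta|\,d.$$

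\subsubsection*{End of the proof of Proposition \ref{p3}}

At points $(t',y)$ lying in the same fan $j$ for both solutions, \eqref{dZ} gives
$$|\delta w|\le\frac C{t'}\int_{y-Ct'}^yP\le\frac C{\sqrt{t'}}\|P\|_2.$$
For each $t'$, the integral of $|\delta Z|$ over such points is at most
$\int P\le C\sqrt{y_1-y_0}\,\|P\|_2$.

Outside the windows, the other points lie between the two positions of a shock. By \eqref{lin}, for
fixed $y$ they contribute to $\int|\delta w|\,dt'$ at most
$$C\sum\sigma TP_g\le C\sum|g|P_g\le C\int_{y-Ct}^yMP\le C\sqrt t\,\|P\|_2,$$
up to $o(\|P\|_2)$. Their contribution to $\iint|\delta Z|$ is at most
$Ct\int\sum m\sigma^3P_g\,dy+o(\|P\|_2)$. The bound on $D_g$ in \eqref{shock} and the embedding
argument of Lemma \ref{lemC} bound this by $Ct\sqrt{y_1-y_0}\,\|P\|_2$.

Finally, for fixed $\ell$ the windows have total length $O(\|P\|_2)$. For $y$ in a window, the points
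not lying in the same fan for both solutions form a set of length $o(1)$. They contribute
$o(\|P\|_2)$. \cqfd

\section{Uniqueness and existence}\label{s6}

\subsubsection*{Convergence of the approximations}

We extend $(w^\ell,Z^\ell)$ by $(w^0,Z^0)$ for $t<\ell$.

\begin{prop}\label{p4}
For all data, $(w^\ell,Z^\ell)$ converges in $L^1_{loc}$ on $\{y_0+\Lambda't<y<y_1\}$. The limits
are restrictions of a single pair $(w,Z)=\mathcal S(w^0,Z^0)$ defined on $\R^+\times\R$. Let
$d(y',y'')$ be the distance between two data in $L^2(y',y'')$. Then
\begin{align}
\int_0^t|w-\bar w|(t',y)\,dt'&\le C\sqrt t\;d(y-Ct,y)\quad\mbox{for almost every }y,\label{L1}\\
\int_{y'}^{y''}\!\!\int_0^t\big(|w-\bar w|+|Z-\bar Z|\big)&\le Ct\sqrt{y''-y'+t}\;d(y'-Ct,y'').\label{L2}
\end{align}
The data are attained in $L^1_{loc}$, in the mean with respect to time. The Lagrangian solution of
Proposition \ref{p1} coincides with $\mathcal S(w^0,Z^0)$.
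\end{prop}
{\bf Proof:} Suppose first that $w^0\in BV_{loc}$. For $\ell\le t\le2\ell$, \eqref{fan} and
\eqref{TV} give
$$|w^\ell-w^0|+|Z^\ell-Z^0|\le C\,\mathrm{osc}\big(w^0;[y-C\ell,y+C\ell]\big)+C\ell.$$
The right side is $O(\ell)$ in $L^1_{loc}$. By \eqref{TV} we also have
$|\log m^\ell|\le C+C\e^2\log(t/\ell)$. Apply Proposition \ref{p2} to the approximations with
parameters $2\ell$ and $\ell$, from $t_1=2\ell$, with $K=C/t$. On bounded time intervals their $L^1$
distance is $O(\ell^{1-C\sqrt\e})=O(\ell^{1/2})$. As $\ell$ is dyadic, the sequence converges.

The same argument, from $t_1=\ell$, compares two choices of $(y_0,y_1)$. With $K=C/t+K_0$, it also
compares $(w^\ell,Z^\ell)$ with the solution of Proposition \ref{p1}, which is $O(\ell)$ away from
the data at time $\ell$.

General data are $L^2_{loc}$ limits of data with $w^0$ Lipschitz, and Proposition \ref{p3} is uniform
in $\ell$. This gives convergence for all data. Taking $y_0$ and $y_1$ as close as possible to the
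region of interest gives \eqref{L1}, and the bound on $Z$ in \eqref{L2}. The bound on $w$ in
\eqref{L2} follows from \eqref{L1} and the Cauchy--Schwarz inequality.

If $w^0$ is $L$-Lipschitz, \eqref{fan} and \eqref{shock} give $|w^\ell-w^0|\le CLt+C\ell$ and
$\sigma\le CLt\sigma+C\ell$. For $t\le c/L$ all shocks are thus $O(\ell)$, and $Z=Z^0$ in the limit by
\eqref{TV}. So the data are attained. The general case follows from \eqref{L2}. \cqfd

\subsubsection*{Proof of Theorem \ref{th1}}

Let $U$ be admissible. Choose times $t_0\to0$ as in Proposition \ref{p1}, with $U(t_0)\to U_0$ in
$L^1_{loc}$. For a continuous function $\Psi$ and a test function $\va$, Proposition \ref{p4} and the
change of variables give
\begin{equation}\label{rep}
\iint\Psi(U(t_0+t,x))\,\va(t,x)\,dx\,dt=\iint\Psi(U(w,z))\,\frac m\rho\,\va(t,X)\,dy\,dt.
\end{equation}
Here $(w,Z)$ is the image by $\mathcal S$ of the data associated with $U(t_0)$, and
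$X=-y+\int_0^t\lambda(w)$. The right side is continuous with respect to $(w,Z)$ in $L^1_{loc}$. By
\eqref{L2}, the identity \eqref{rep} therefore holds for $t_0=0$. So $U$ is determined by $U_0$. The
choices $\Psi(U)=U$ and $\Psi(U)=|U|^2$ give the strong continuity.

The approximations satisfy $-\p_yw\le Cm/t$, by \eqref{fan} and the sign of the shocks. This passes
to the limit. It gives $\p_xw\le C/(t-t_0)$, and hence $\p_xw\le C/t$.

For \eqref{stab}, take first $t_0$ as the origin of time. Let $\p_x\Phi=U$ and $\p_t\Phi=-F(U)$. Then
$$\Phi(t,X(t,y))=\Phi(0,-y)-\int_0^tB(w)\,dt'.$$
We have the same formula for $\bar U$. Since $\bar\Phi$ is Lipschitz and
$|X-\bar X|\le C\int_0^t|w-\bar w|$,
$$\big|(\Phi-\bar\Phi)(t,X(t,y))-(\Phi-\bar\Phi)(0,-y)\big|\le C\int_0^t|w-\bar w|(t',y)\,dt'.$$
Use \eqref{L1} at the points where $X=x_1$ and $X=x_2$; the resulting bound holds for every $y$ by
continuity. Apply the Cauchy--Schwarz inequality to the initial term, and let $t_0\to0$. \cqfd

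\subsubsection*{Proof of Theorem \ref{th2}: control of $z$}

Fix $y=-x$, and consider the shocks of the approximation met on this line up to a time $t<T^*$. In
the variable $x$, their gaps are disjoint intervals $(x_1,x_2)$ to the right of $x$. By \eqref{fan}
and \eqref{shock},
$$\sigma\asymp\theta(x,(x_1,x_2)),\qquad \sigma\le w_\ell(-x_1)-w_\ell(-x_2)+C_3\ell.$$
We divide these shocks into three classes.
\begin{itemize}
\item Those with $\sigma\le2C_3\ell$ have $\sum\sigma^3\le C\ell^2(1+\log(t/\ell))$, by \eqref{TV}.
\item Those with $|g|\le\ell$ have $\sigma\le C\min(\e,\ell/T)$. Applying \eqref{TV} on dyadic time
intervals gives $\sum\sigma^3\le C\sum_{n\ge0}\min(\e,2^{-n})^2\le C\e$.
\item For each remaining shock, enlarge the gap by $\ell$ on both sides. The new interval $I$ has
$\theta(x,I)\asymp\sigma$, and $w_0$ decreases by at least $\sigma/2$ between two points of it, in
the essential sense. So $I$ is weakly steep and lies in $(x,x+AT^*)$. These intervals split into
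three disjoint families, whence $\sum\sigma^3\le CN^+_{AT^*}(w_0)$.
\end{itemize}
Altogether $\sum\sigma^3\le C\e+o(1)$. For small $\ell$, the variations of $z$ and $\log m$ along the
line are thus at most $C\e$. So $|z|\le r$ and $m\asymp1$. The cutoff of Lemma \ref{lemJ} is never
active, and the approximations solve the full system \eqref{lag}. So does their limit.

The first component of \eqref{lag} shows that $X=-y+\int_0^t\lambda(w)$ satisfies
$-\p_yX=m/\rho\asymp1$. Hence $X$ is bi-Lipschitz. In the variables $(t,x)$ we obtain a weak solution
of \eqref{1} with values in $\mathcal K$. It attains $U_0$ and satisfies $\p_xw\le C/t$, so it is
admissible.

The decomposition of $z$ holds with $\gamma_2(t,x)=X(t,-x)$. Finally, \eqref{fan} shows that
$w^\ell(t,\cdot)$ is within $C\ell$ of $w_\ell$ composed with a monotone map. This gives the $BV^s$
bound in the limit. \cqfd

\subsubsection*{Proof of Theorem \ref{th2}: the necessary condition}

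Suppose that a finite family of disjoint strongly steep intervals in $(x,x+T^*/A)$ has
$\sum\theta(x,I)^3>A$. Take $x'$ close to $x$ and $\ell$ small, and consider the approximation on the
line $y=-x'$. Call the points $-\alpha_j$ of the living indices \emph{feet}.

Fix $I$ in the family, and shorten its two outer thirds by $\ell$ at both ends. They cannot both
contain a foot. Otherwise, by \eqref{fan}, $w^\ell$ would decrease by at least $A\theta(x,I)-C\ell$
between the two fans. But by \eqref{shock}, the shocks between them have total strength at most
$C\theta(x,I)$, and $A$ is large.

So each $I$ has a subinterval of length $|I|/4$ contained in a gap. By \eqref{shock}, the strength of
a shock is at least $c\sum\theta(x,I)$, summed over the intervals $I$ attached in this way to its
gap. Hence $\sum\sigma^3\ge cA$. These shocks are met before a fixed time $t_1<T^*$.

By \eqref{nondeg}, $z$ is nondecreasing along the line, $m\asymp1$, and $z\ge2r$ after $t_1$. Thus
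$\mathcal S(w^0,Z^0)$ has $m\ge c$ and $z\ge2r$ on a nonempty open subset of $\{t<T^*\}$. If an
admissible solution existed, this would contradict \eqref{rep} with $t_0=0$ and $\Psi=(z-r)_+$.
\cqfd

\subsubsection*{Proof of Corollary \ref{cor}}

By definition $N_\infty^+\le A^3\,TV^{1/3}w_0$, and $|w_0|_{BV^{1/3}}\le|w_0|_{BV^s}$ for $s\ge1/3$.
This gives the first item.

A weakly steep interval has $\theta\le2A\e\le1$. So $\theta\le A\,\omega(\mathrm{dist}(x,I))$. Those
at a distance in $[2^n,2^{n+1})$ from $x$ have $\sum\theta\le3$. Therefore
$$N_L^+\le C\int_0^{4L}\omega(\tau)^2\,\frac{d\tau}\tau,$$
which tends to $0$ with $L$. Suppose that $w_0$ is supported in an interval of length $L$. Among the
steep intervals at distance at least $L$ from $x$, those inside this interval have
$\sum\theta\le1$, and there are at most two others. So $N^+_\infty\le N^+_{2L}+C\e^2$, and the second
item follows.

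For the counterexamples, we place in $[2^{-n},2^{1-n}]$, $n\ge1$, symmetric triangular teeth of
height $\sigma_n$ and half-width $\sigma_n2^{-n}/(3A)$. The decreasing side of each tooth is strongly
steep for $x=0$, with $\theta\asymp\sigma_n$. Let $\mu>0$ be small.

Take first one tooth for each $n$, with $\sigma_n=\mu n^{-1/3}$. Then
$TV^sw_0\le C\sum\sigma_n^{1/s}$ is finite for $s<1/3$, and it tends to $0$ with $\mu$. On the other
hand $\sum\sigma_n^3=\infty$.

Next, fill each dyadic interval with teeth of height $\sigma_n=\mu n^{-1/2}$. Their number is
comparable to $1/\sigma_n$, so $\sum\theta^3\asymp\sum\sigma_n^2=\infty$. The teeth with
$2^{-n}\le\sqrt\tau$ have height at most $C|\log\tau|^{-1/2}$, and the others have slope at most
$C/\sqrt\tau$. So $w_0$ has the announced modulus of continuity.

In both cases $N_L^-=\infty$ for every $L>0$, and Theorem \ref{th2} excludes an admissible solution.
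\cqfd

\end{document}
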